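\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pr}[2]{\langle #1,#2^{\vee}\rangle}

\title[Relations among the weights of highest weight modules]{Koszul property and sharp degree bounds for relations among the weights of highest weight modules}
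\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a highest weight module, of highest weight $\lambda$, over an arbitrary complex Kac--Moody algebra. Teja proved that the quadratic relations $\mu_1+\mu_2=\nu_1+\nu_2$ among the weights of $V$ detect the weak faces of $\wt V$. We determine how far they account for \emph{all} additive relations.
(1)~For simple and parabolic Verma modules, and for finite families of these, the semigroup algebra of the weights is Koszul. So is that of the cone in the parabolic partial sum property. This answers a question of Gashi--Schedler in the case of Weyl polytopes, and a question of Costantini--Seceleanu on permutohedra.
(2)~We prove a distributive law for Minkowski difference formulas.
(3)~For arbitrary $V$, let $r$ be the number of nodes that are integrable for $L(\lambda)$ but not for $V$. Every relation of degree at least $r-2$ follows from quadratic ones, and all relations follow from those of degree at most $\max(2,\lfloor r/2\rfloor)$. Both bounds are optimal for every $r\geq 6$. Teja's equivalence of weak faces and 212-closed subsets of $\wt V$ is a direct consequence.
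\end{abstract}

\maketitle

\section{Introduction}

In this paper $\g=\g(A)$ is the complex Kac--Moody algebra of any generalized Cartan matrix $A$, symmetrizable or not. It has triangular decomposition $\mathfrak n^-\oplus\h\oplus\mathfrak n^+$, root system $\Delta$, Weyl group $W$, and simple roots $\Pi=\{\alpha_i\mid i\in\cI\}$, where $\cI$ is the finite set of Dynkin nodes. We write $\alpha_i^\vee$ for the simple coroots and $e_i,f_i$ for the Chevalley generators. Put $Q^+=\Z_{\geq0}\Pi$, and write $x\leq y$ if $y-x\in Q^+$.

For $\lambda\in\h^*$ let $J_\lambda=\{i\mid \pr{\lambda}{\alpha_i}\in\Z_{\geq0}\}$. The Verma module $M(\lambda)$ has the simple quotient $L(\lambda)$ and, for $J\subseteq J_\lambda$, the parabolic Verma quotient
\[
M(\lambda,J)=M(\lambda)\Big/\sum_{j\in J}U(\mathfrak n^-)f_j^{\pr{\lambda}{\alpha_j}+1}M(\lambda)_\lambda .
\]
For a nonzero quotient $V$ of $M(\lambda)$, let $\wt V$ be its set of weights, and let $I_V\subseteq J_\lambda$ be the set of $i$ such that $f_i$ is locally nilpotent on $V$.

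The sets $\wt V$ are now known, through work of Khare \cite{Kh}, Dhillon--Khare \cite{DK}, Teja \cite{T,TMink} and Khare--Teja \cite{KT}. Our subject is the additive relations that hold in them.

\subsection{From weak faces to relations among weights}

\begin{definition}
Let $X\subseteq\h^*$.
\begin{enumerate}
\item A \emph{relation of degree $n$} in $X$ is a pair of $n$-element multisets in $X$ with equal sums. A \emph{$d$-exchange} replaces at most $d$ members of a multiset by equally many elements of $X$ with the same sum. Two multisets are \emph{$d$-connected} if a sequence of $d$-exchanges leads from one to the other.
\item A nonempty $Y\subseteq X$ is \emph{212-closed} if $y_1+y_2=x_1+x_2$, with $y_i\in Y$ and $x_j\in X$, forces $x_1,x_2\in Y$.
\item Let $\mathbb A\neq0$ be a subgroup of $\mathbb R$. A nonempty $Y\subseteq X$ is a \emph{weak-$\mathbb A$-face} if $\sum s_iy_i=\sum t_jx_j$ and $\sum s_i=\sum t_j$, with $y_i\in Y$, $x_j\in X$ and positive $s_i,t_j\in\mathbb A$, force all $x_j\in Y$.
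\end{enumerate}
\end{definition}

The last two notions go back to Chari--Greenstein \cite{CG} and Khare \cite{Kh}. Khare showed that they agree on $\wt V$ for many modules in finite type. The final main theorem of Teja's note \cite{T}, proved over all Kac--Moody algebras in \cite{TWeak}, says that they agree on $\wt V$ for every $V$.

That theorem says that a set closed under quadratic relations is closed under all relations. It does not say that a given relation can be derived from quadratic ones. We prove this stronger statement, in the largest range of degrees that is possible in terms of
\[
r=|J_\lambda\setminus I_V| .
\]
By Theorem~\ref{main}, \emph{the two sides of every relation of degree $n\geq r-2$ in $\wt V$ are $2$-connected, and the two sides of every relation are $\max(2,\lfloor r/2\rfloor)$-connected.} So for $r\leq5$ the quadratic relations generate all others. For each $r\geq6$, neither bound can be lowered. The equivalence of Teja follows in a few lines (Corollary~\ref{faces}).

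\subsection{The Koszul property}

For simple and parabolic Verma modules we also control all the higher syzygies. The proof of Theorem~\ref{main} requires several modules at once, so we make the following definition.

\begin{definition}\label{algebra}
Let $X_k\subseteq\lambda_k-Q^+$ for $1\leq k\leq p$, and let $\varepsilon_1,\dots,\varepsilon_p$ be the standard basis of $\Z^p$. A \emph{letter of color $k$} is a pair $(\varepsilon_k,\mu)$ with $\mu\in X_k$. The set $\cL$ of letters generates a monoid $\Gamma\subseteq\Z^p\times\h^*$, graded so that letters have degree one. For a field $\Bbbk$, put $R=R(X_1,\dots,X_p)=\Bbbk[\Gamma]$. This algebra is \emph{Koszul} if $\Tor_i^R(\Bbbk,\Bbbk)_\gamma=0$ for all $\gamma\in\Gamma$ with $\deg\gamma\neq i$.
\end{definition}

The set $\cL$ may be infinite, but each $\gamma\in\Gamma$ has only finitely many divisors in $\Gamma$. Theorem~\ref{koszul} states that \emph{$R(X_1,\dots,X_p)$ is Koszul whenever the $X_k$ are weight sets of simple or parabolic Verma modules.} It applies also to the roots occurring in the parabolic partial sum property of \cite{T,TMove}. That property provides the minimal generators of a cone of roots, and we obtain its relations and syzygies.

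The closest earlier result is in finite type. Gashi and Schedler \cite{GS} proved that the algebras of ``special ample'' polytopes, and of their Cayley sums, have quadratic relations. They asked whether the algebra of such a polytope is Koszul. Their class contains the Weyl polytopes of regular dominant weights. In type $A$, Costantini and Seceleanu \cite{CS} obtained quadratic relations for all integral permutohedra and the Koszul property for some, and asked about the rest \cite[Question 6.12]{CS}. Payne's Koszul theorem \cite{Pa} concerns a different class, the polytopes whose facet normals are roots of classical type.

\begin{remark}
Theorem~\ref{koszul} settles the question in \cite{CS}. It settles the question in \cite{GS} for Weyl polytopes of all types, regular or not. We do not treat the polytopes of \cite{GS} that lack $W$-symmetry, and we make no claim about quadratic Gr\"obner bases.
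\end{remark}

\begin{remark}
We use the method of Koszul filtrations of Conca, Trung and Valla \cite{CTV}. Transferring a root between two summands, and working with weights that pair to at least $-1$ with all positive coroots, are ideas from \cite{GS}. Lemma~\ref{roots}(a) is modelled on Stembridge's analysis of the dominance order \cite{St}, and our moves imitate the affine Bruhat order on a weight lattice.
\end{remark}

\section{Koszul property for weights and for parabolic partial sums}\label{S2}

For $c=\sum c_i\alpha_i$ and $I\subseteq\cI$, put $\supp c=\{i\mid c_i\neq0\}$, $\hgt c=\sum_i c_i$, $\hgt_I c=\sum_{i\in I}c_i$ and $c|_I=\sum_{i\in I}c_i\alpha_i$. As in \cite{T}, let $\Delta_{I,1}=\{\beta\in\Delta\mid\hgt_I\beta=1\}$. Subsets of $\cI$ are viewed as subdiagrams, and ``component'' means connected component. We use the formula of Khare and Dhillon \cite{Kh,DK}:
\begin{equation}\label{simple}
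\wt L(\lambda)=\wt M(\lambda,J_\lambda)\qquad\text{for all }\lambda\in\h^*.
\end{equation}

\begin{theorem}\label{koszul}
Let $X_k=\wt M(\lambda_k,J_k)$, where $\lambda_k\in\h^*$ and $J_k\subseteq J_{\lambda_k}$ for $1\leq k\leq p$. Then $R(X_1,\dots,X_p)$ is Koszul over every field. In particular, any two tuples in $X_1\times\dots\times X_p$ with the same sum are joined by a sequence of such tuples, in which consecutive ones differ in at most two positions.
\end{theorem}

\begin{corollary}\label{psp}
\begin{enumerate}
\item[(a)] $R(\wt L(\lambda))$ is Koszul for every $\lambda\in\h^*$.
\item[(b)] For $\emptyset\neq I\subseteq\cI$, the algebra $\Bbbk[\Z_{\geq0}\Delta_{I,1}]$, graded by $\hgt_I$, is Koszul. In particular, any two expressions of a vector as a sum of roots of $I$-height one are $2$-connected in $\Delta_{I,1}$.
\end{enumerate}
\end{corollary}

\begin{example}
Let $\g=\mathfrak{sl}_n$ and let $\lambda$ be a partition. Then $\wt L(\lambda)$ is identified with the set of lattice points of the permutohedron of $\lambda$, and $R(\wt L(\lambda))$ is the toric ring in \cite[Question 6.12]{CS}.
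\end{example}

We begin the proof with some facts from Kac's book \cite[Chapters 1, 3, 5 and \S11.2]{Kac}.

\smallskip\noindent\emph{Roots.} Every root has connected support. If $\beta$ is real and $\alpha\neq-\beta$ is a root with $\pr{\alpha}{\beta}<0$, then $\alpha+\beta$ is a root. The coroot of a positive real root $\beta$ is a combination, with positive coefficients, of the $\alpha_i^\vee$ for $i\in\supp\beta$. A positive root is imaginary if and only if all its $W$-conjugates are positive. Every nonzero $\delta\in Q^+$ with connected support and with $\pr{\delta}{\alpha_i}\leq0$ for all $i$ is an imaginary root; we call such roots \emph{antidominant}. Each positive imaginary root $\beta$ is conjugate to an antidominant root $\delta\leq\beta$.

\smallskip\noindent\emph{Weights.} Let $P^+$ be the set of dominant integral weights. For $\lambda\in P^+$ put $P(\lambda)=\wt L(\lambda)$ and $\Sigma(\lambda)=\{i\mid\pr{\lambda}{\alpha_i}>0\}$. The set $P(\lambda)$ is $W$-stable. If it contains $\mu$ and $\beta$ is real, then it contains $\mu-t\beta$ for all integers $0\leq t\leq\pr{\mu}{\beta}$. The \emph{depth} of $\mu$ is $c(\mu)=\lambda-\mu$; the highest weight will be clear from the context. Call $\mu$ \emph{nondegenerate} if $c(\mu)\in Q^+$ and every component of $\supp c(\mu)$ meets $\Sigma(\lambda)$. All elements of $P(\lambda)$ are nondegenerate, and every dominant nondegenerate $\mu$ lies in $P(\lambda)$. Hence $\mu\in P(\lambda)$ if and only if all $w\mu$, $w\in W$, are nondegenerate.

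\smallskip
For $\mu\in P(\lambda)$, let $N(\mu)$ consist of $\Sigma(\lambda)$, $\supp c(\mu)$, and all nodes adjacent to $\supp c(\mu)$. Then
\begin{equation}\label{reach}
\pr{\mu}{\alpha_i}=0\ \text{ if } i\notin N(\mu),\qquad
\pr{\mu}{\alpha_i}>0\ \text{ if } i\in N(\mu)\setminus\supp c(\mu).
\end{equation}
The first lemma supplies coroots for imaginary roots without using an invariant form.

\begin{lemma}\label{imag}
For each positive imaginary root $\beta$ one can choose $\beta^\vee\in\sum_{i\in\supp\beta}\mathbb R_{>0}\alpha_i^\vee$ so that, for all $\lambda\in P^+$ and $\mu\in P(\lambda)$,
\[
\pr{\mu}{\beta}\geq0,\qquad\text{and}\qquad \pr{\mu}{\beta}>0\iff\mu-\beta\in P(\lambda).
\]
If $\beta$ is antidominant, the last two conditions hold exactly when $\supp\beta$ meets $N(\mu)$.
\end{lemma}

\begin{proof}
Let $\delta$ be antidominant, with support $K$. By \cite[Theorem 4.3]{Kac}, $K$ is not of finite type, and there is $\delta^\vee\in\sum_{i\in K}\mathbb R_{>0}\alpha_i^\vee$ with $\pr{\alpha_j}{\delta}\leq0$ for all $j$.

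We claim that $w\delta^\vee$ is a positive combination of the simple coroots indexed by $\supp w\delta$. Induct on the length of $w$. If $\ell(s_iw)>\ell(w)$, then $w^{-1}\alpha_i>0$, so $s_i$ adds nonnegative multiples of $\alpha_i$ and $\alpha_i^\vee$ to $w\delta$ and $w\delta^\vee$. For $i$ outside the common support, each multiple is nonzero exactly when $i$ is adjacent to that support. This proves the claim. So it suffices to treat $\delta$, and then to put $\beta^\vee=w\delta^\vee$ for a chosen $w$ with $\beta=w\delta$.

Write $c(\mu)=\sum c_j\alpha_j$. Then $\pr{\mu}{\delta}=\pr{\lambda}{\delta}-\sum c_j\pr{\alpha_j}{\delta}\geq0$. We prove a cycle of three implications.

If $\pr{\mu}{\delta}=0$, then $K$ misses $\Sigma(\lambda)$, and $c_j=0$ for all $j\notin K$ adjacent to $K$. Nondegeneracy gives $c(\mu)|_K=0$. Thus $K$ misses $N(\mu)$.

If $K$ misses $N(\mu)$, then $\mu-\delta$ is degenerate, so $\mu-\delta\notin P(\lambda)$.

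If $\mu-\delta\notin P(\lambda)$, then some $w\mu-w\delta$ is degenerate. As $w\mu$ is nondegenerate, the connected set $\supp w\delta$ misses $N(w\mu)$. By \eqref{reach} and the claim, $\pr{\mu}{\delta}=\langle w\mu,w\delta^\vee\rangle=0$.
\end{proof}

\begin{lemma}\label{roots}
Let $0\neq g\in Q^+$ and $\lambda\in P^+$.
\begin{enumerate}
\item[(a)] If no positive imaginary root is $\leq g$, then $\pr{g}{\beta}\geq2$ for some positive real root $\beta\leq g$.
\item[(b)] Suppose that some positive imaginary root is $\leq g$, and that $\supp g$ is connected and meets $N(\mu)$, where $\mu\in P(\lambda)$. Then $\mu-\beta\in P(\lambda)$ for some positive imaginary root $\beta\leq g$.
\item[(c)] Let $\beta\leq g$ be a positive root, and suppose that the component of $\supp g$ containing $\supp\beta$ meets $\Sigma(\lambda)$. Then there is $b\in P(\lambda)$ with $b+\beta\in P(\lambda)$ and $c(b)\leq g$.
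\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\beta$ be maximal among the positive roots $\leq g$. For $j\in\supp(g-\beta)$ the vector $\beta+\alpha_j$ is not a root, so $\pr{\alpha_j}{\beta}\geq0$. Hence $\pr{g}{\beta}\geq\pr{\beta}{\beta}=2$.

(b) There is an antidominant root $\delta\leq g$. If its support meets $N(\mu)$, apply Lemma~\ref{imag}. Otherwise let $\eta$ be maximal among the positive imaginary roots $\leq g$ whose support misses $N(\mu)$. Choose $j\in\supp g\setminus\supp\eta$ adjacent to $\supp\eta$. Then $\beta=\eta+\alpha_j\leq g$ is a root. It lies on the segment from $\eta$ to $s_j\eta$, so its conjugates are positive and it is imaginary. By maximality, $j\in N(\mu)$. Also $j\notin\supp c(\mu)$, because $j$ has a neighbor outside $N(\mu)$. Thus $\pr{\mu}{\beta}>0$ by \eqref{reach}, and Lemma~\ref{imag} applies.

(c) Consider the $\nu\in P(\lambda)$ with $c(\nu)\leq g$ and $\supp c(\nu)\cap\supp\beta=\emptyset$; one of them is $\lambda$. Choose one of maximal depth. Suppose that $\supp\beta$ misses $N(\nu)$. A path in $\supp g$ from $\Sigma(\lambda)$ to $\supp\beta$ then has adjacent nodes $j\in N(\nu)$ and $j'\notin N(\nu)$. Here $j$ lies in neither $\supp c(\nu)$ nor $\supp\beta$. By \eqref{reach}, $\nu-\alpha_j$ contradicts the maximality. So $\supp\beta$ meets $N(\nu)$, and $\pr{\nu}{\beta}>0$ by \eqref{reach}. Take $b=\nu-\beta$. Its depth $c(\nu)+\beta$ is $\leq g$, as the two supports are disjoint.
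\end{proof}

We now introduce the sets that form our filtration. For $u\in W$, an integral weight $\mu$ and a real root $\beta$, put
\[
[\mu,\beta]_u=\begin{cases}\pr{\mu}{\beta}+\frac12&\text{if }\beta\in u\Delta^+,\\[2pt] \pr{\mu}{\beta}-\frac12&\text{otherwise.}\end{cases}
\]
This is a half-integer. It is odd in $\beta$, and $[w\mu,w\beta]_{wu}=[\mu,\beta]_u$ for $w\in W$.

\begin{definition}
Let $\lambda\in P^+$. A root $\beta$ is a \emph{$u$-move} at $a\in P(\lambda)$ if either $\beta$ is real and $[a,\beta]_u>1$, or $\beta$ is positive imaginary and $a-\beta\in P(\lambda)$. In both cases $a-\beta\in P(\lambda)$. A subset $S\subseteq P(\lambda)$ is \emph{$u$-closed} if $a-\beta\in S$ for every $a\in S$ and every $u$-move $\beta$ at $a$.
\end{definition}

If $S$ is $u$-closed, then $wS$ is $wu$-closed.

\begin{lemma}\label{order}
Let $\lambda\in P^+$ and $u\in W$.
\begin{enumerate}
\item[(a)] There is a total order $\prec$ on $P(\lambda)$ with $a-\beta\prec a$ for every $u$-move $\beta$ at $a$.
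\item[(b)] For each $a\in P(\lambda)$ there is $v\in W$ such that a real root $\beta$ lies in $v\Delta^+$ if and only if $[a,\beta]_u>0$. We call $v$ the \emph{chamber} of $(a,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $u=1$.

(a) Put $m(a)=\min_w\hgt c(wa)$. It suffices to show that a move increases the pair $(m(a),\hgt c(a))$ lexicographically. If $\beta$ is imaginary, then $\hgt c(w(a-\beta))>\hgt c(wa)$ for all $w$. If $\beta$ is real and $\pr{a}{\beta}\geq2$, then $\hgt c(w(a-\beta))$ lies strictly between $\hgt c(wa)$ and $\hgt c(ws_\beta a)$. In both cases $m$ increases. In the remaining case $\pr{a}{\beta}=1$ and $\beta>0$. Then $a-\beta=s_\beta a$, so $m$ is unchanged and $\hgt c$ increases.

(b) Take $v$ of minimal length with $v^{-1}a$ dominant. Then $v\alpha_i>0$ whenever $\pr{v^{-1}a}{\alpha_i}=0$. Let $\beta>0$ be real. Either $\pr{v^{-1}a}{\beta}\geq1$, or $\beta$ is supported on such nodes $i$ and so $v\beta>0$. In both cases $[a,v\beta]_1>0$. Oddness gives the converse.
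\end{proof}

The next lemma reduces divisibility by a closed set to a comparison of depths.

\begin{lemma}\label{divide}
Let $\lambda,\lambda'\in P^+$, and let $S\subseteq P(\lambda)$ be $u$-closed. Let $\gamma\in P(\lambda+\lambda')$ satisfy $[\gamma,\alpha_i]_u>0$ for all $i$. If $c(a)\leq c(\gamma)$ for some $a\in S$, then $\gamma\in S+P(\lambda')$.
\end{lemma}

\begin{proof}
Choose such an $a$ of maximal depth. Put $g=c(\gamma)-c(a)\in Q^+$ and $y=\gamma-a=\lambda'-g$. By maximality, no positive root $\leq g$ is a $u$-move at $a$.

If $\pr{y}{\alpha_i}<0$, then $\alpha_i\leq g$ and $[a,\alpha_i]_u=[\gamma,\alpha_i]_u-\pr{y}{\alpha_i}>1$, a contradiction. So $y$ is dominant.

Suppose that a component $K$ of $\supp g$ misses $\Sigma(\lambda')$. Since $y$ is dominant, $\delta=g|_K$ is an antidominant root. The set $K$ meets $N(a)$, for otherwise it would be a component of $\supp c(\gamma)$ missing $\Sigma(\lambda+\lambda')$. By Lemma~\ref{imag}, $\delta$ is a $u$-move at $a$, again a contradiction. So $y$ is nondegenerate, and $y\in P(\lambda')$.
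\end{proof}

In particular we recover the standard identity
\begin{equation}\label{sum}
P(\lambda)+P(\lambda')=P(\lambda+\lambda').
\end{equation}
For ``$\subseteq$'', note that sums of nondegenerate weights are nondegenerate. For ``$\supseteq$'', make $\gamma$ dominant and apply the lemma with $u=1$, $S=P(\lambda)$ and $a=\lambda$.

Now fix $\lambda_1,\dots,\lambda_p\in P^+$, and take $X_k=P(\lambda_k)$ in Definition~\ref{algebra}. By \eqref{sum},
\[
\Gamma=\Big\{(\mathbf n,\mu)\ \Big|\ \mathbf n\in\Z_{\geq0}^p,\ \mu\in P\Big(\sum_k n_k\lambda_k\Big)\Big\}.
\]
The color $k$ \emph{occurs} in $(\mathbf n,\mu)$ if $n_k>0$. Pairings, depths, the action of $W$ and the addition of roots all refer to the second coordinate. Depth is additive on $\Gamma$. A set of letters is $u$-closed if its part of each color is $u$-closed. The following is the heart of the proof.

\begin{proposition}\label{colon}
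Let $S\subseteq\cL$ and $a\in\cL\setminus S$, and suppose that $S$ and $S\cup\{a\}$ are $u$-closed. Let $v$ be the chamber of $(a,u)$, and put $B=\{b\in\cL\mid a+b\in S+\cL\}$. Then:
\begin{enumerate}
\item[(a)] $B$ is $v$-closed.
\item[(b)] For $y\in\Gamma$, we have $a+y\in S+\Gamma$ if and only if $y\in B+\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $a-\beta\in S$ for every $u$-move $\beta$ at $a$.

(a) Let $a+b=a'+b'$ with $a'\in S$ and $b,b'\in\cL$, and let $\beta$ be a $v$-move at $b$. If $a'-\beta\in S$ or $b'-\beta\in\cL$, then $b-\beta\in B$. For imaginary $\beta$ one of these holds by Lemma~\ref{imag}, since $\pr{a'+b'}{\beta}\geq\pr{b}{\beta}>0$.

Suppose that $\beta$ is real and neither holds. Then $[a',\beta]_u<1$ and $\pr{b'}{\beta}\leq0$, so
\[
[a,\beta]_u+\pr{b}{\beta}<1 .
\]
As $\pr{b}{\beta}\geq1$, we get $[a,\beta]_u<0$, that is, $\beta\notin v\Delta^+$. Now $[b,\beta]_v>1$ gives $\pr{b}{\beta}\geq2$, and hence $[a,-\beta]_u>1$. Therefore $a+\beta\in S$ and $b-2\beta\in\cL$. The identity $a+(b-\beta)=(a+\beta)+(b-2\beta)$ shows that $b-\beta\in B$.

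(b) Only the forward implication needs proof. Let $\gamma=a+y\in S+\Gamma$. After applying an element of $W$ to all the data, we may assume that the chamber of $(\gamma,u)$ is $1$. Thus, for all positive real $\beta$,
\begin{equation}\label{positive}
[a,\beta]_u+\pr{y}{\beta}>0 .
\end{equation}

\emph{Step 1.} Suppose that a real root $\beta$, of either sign, has $[a,\beta]_u>1$ and $\pr{y}{\beta}<0$. Write $y$ as a sum of letters. One of them, $b$, has $\pr{b}{\beta}<0$. Then $a+b=(a-\beta)+(b+\beta)$ shows that $b\in B$, and we are done.

So assume that there is no such root. By \eqref{positive}, $y$ is then dominant, and $[a,\beta]_u>-1$ for all positive real $\beta$. If $\pr{y}{\alpha_i}=0$, then \eqref{positive} also gives $\alpha_i\in v\Delta^+$. Hence $[y,\alpha_i]_v>0$ for all $i$. By (a) and Lemma~\ref{divide}, it now suffices to find
\begin{equation}\label{goal}
b\in B,\ \text{ of a color that occurs in }y,\ \text{ with }c(b)\leq c(y).
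\end{equation}

\emph{Step 2.} Suppose that a positive root $\beta\leq c(y)$ is a $u$-move at $a$. As $y$ is nondegenerate, the component of $\supp c(y)$ containing $\supp\beta$ meets $\Sigma(\lambda_l)$ for some color $l$ occurring in $y$. Lemma~\ref{roots}(c) gives letters $b$ and $b+\beta$ of color $l$ with $c(b)\leq c(y)$. Again $a+b=(a-\beta)+(b+\beta)$, so \eqref{goal} holds. Assume from now on that there is no such root.

\emph{Step 3.} Let $k$ be the color of $a$. Since $\gamma\in S+\Gamma$, there is a color $l$ occurring in $\gamma$ such that $S$ has a letter of color $l$ and depth $\leq c(\gamma)$. Among these finitely many letters, let $a'$ be the least in the order of Lemma~\ref{order}(a). Then both $x=a$ and $x=a'$ have the following properties:
\begin{enumerate}
\item[(i)] $[x,\beta]_u>-1$ for every positive real root $\beta$;
\item[(ii)] no positive root $\beta\leq c(\gamma)-c(x)$ is a $u$-move at $x$.
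\end{enumerate}
For $a$ these come from Steps 1 and 2. For $a'$, a failure of either would give a smaller letter in the same finite set.

Write $c(a')-c(a)=d-d'$, where $d,d'\in Q^+$ have disjoint supports. Then $c(a)+d=c(a')+d'\leq c(\gamma)$, because this vector is the coordinatewise maximum of $c(a)$ and $c(a')$.

\smallskip\noindent\emph{Claim. If $k=l$, then $d=0$. If $k\neq l$, then $\lambda_l-d\in P(\lambda_l)$.}
\smallskip

Let $\beta\leq d$ be a positive real root. Then $\pr{d'}{\beta}\leq0$. Also $[a,\beta]_u\leq\frac12$ by (ii), and $[a',\beta]_u\geq-\frac12$ by (i). As $d-d'=\lambda_l-\lambda_k+a-a'$, we get
\begin{equation}\label{bound}
\pr{d}{\beta}\leq\pr{\lambda_l-\lambda_k}{\beta}+1 .
\end{equation}
Next let $K$ be a component of $\supp d$ such that some positive imaginary root is $\leq d|_K$. By (ii) and Lemma~\ref{roots}(b), $K$ misses $N(a)$. So $c(a')$ and $d$ agree on $K$ and on its neighbors, and $K$ is a component of $\supp c(a')$. Therefore
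\begin{equation}\label{component}
K\text{ meets }\Sigma(\lambda_l)\text{ and misses }\Sigma(\lambda_k).
\end{equation}
If $k=l$, there is no such $K$, and then Lemma~\ref{roots}(a) and \eqref{bound} force $d=0$.

Let $k\neq l$. Choose $\nu\in P(\lambda_l)$ of maximal depth subject to $c(\nu)\leq d$, and suppose that $g=d-c(\nu)\neq0$. If no positive imaginary root is $\leq g$, take $\beta$ from Lemma~\ref{roots}(a). By \eqref{bound},
\[
\pr{\nu}{\beta}=\pr{\lambda_l-d}{\beta}+\pr{g}{\beta}\geq-1+2>0,
\]
so $\nu-\beta$ contradicts the maximality. Otherwise, some positive imaginary root is $\leq g|_{K_1}$ for a component $K_1$ of $\supp g$. Let $K\supseteq K_1$ be the corresponding component of $\supp d$. If $K_1=K$, then $K_1$ meets $\Sigma(\lambda_l)$ by \eqref{component}. If not, then $K_1$ has a neighbor in $K\setminus\supp g\subseteq\supp c(\nu)$. In both cases $K_1$ meets $N(\nu)$, and Lemma~\ref{roots}(b) contradicts the maximality. This proves the claim.

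The proof used only (i) and (ii), so the claim also holds with $(a,k,d)$ and $(a',l,d')$ interchanged. If $k=l$, we get $d=d'=0$ and $a=a'\in S$, which is false. So $k\neq l$, and $l$ occurs in $y$. The letters $b=(\varepsilon_l,\lambda_l-d)$ and $b'=(\varepsilon_k,\lambda_k-d')$ satisfy $a+b=a'+b'$, and $c(b)=d\leq c(y)$. This is \eqref{goal}.
\end{proof}

Non-integrable modules are reached by truncation.

\begin{lemma}\label{truncate}
Let $\lambda\in\h^*$, $J\subseteq J_\lambda$ and $h\in\Z_{\geq0}$. Let $\tilde\lambda\in P^+$ agree with $\lambda$ on $\alpha_j^\vee$ for $j\in J$, and be at least $h$ on the other simple coroots. For $c\in Q^+$ with $\hgt c\leq h$, we have $\lambda-c\in\wt M(\lambda,J)$ if and only if $\tilde\lambda-c\in P(\tilde\lambda)$.
\end{lemma}

\begin{proof}
Both $M(\lambda,J)$ and $M(\tilde\lambda,\cI)$ are quotients of $U(\mathfrak n^-)$ by left ideals. The second ideal is obtained from the first by adding generators $f_i^m$ with $m>h$. So the quotients agree in heights $\leq h$. Now apply \eqref{simple}.
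\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{koszul}}]
The monoid $\Gamma$ is isomorphic to the one generated by the pairs $(\varepsilon_k,\lambda_k-\mu)$, $\mu\in X_k$. The part of degree $\gamma$ of the bar complex involves only divisors of $\gamma$, and their depths are $\leq c(\gamma)$. By Lemma~\ref{truncate}, we may therefore assume that $X_k=P(\lambda_k)$ with $\lambda_k\in P^+$.

Write $(S)$ for the ideal of $R$ generated by $S\subseteq\cL$. We prove, by induction on $i$, that for every $u$ and every $u$-closed $S$,
\[
\Tor_i^R(R/(S),\Bbbk)_\gamma\neq0\ \implies\ \deg\gamma=i .
\]
The case $S=\cL$ is the Koszul property. The case $i=0$ is clear. For $i\geq1$, the group in question equals $\Tor^R_{i-1}((S),\Bbbk)_\gamma$.

Order $S$ by color, and within each color by Lemma~\ref{order}(a). For $a\in S$, the sets $S_{\prec a}$ and $S_{\preceq a}$ are $u$-closed. By Proposition~\ref{colon}, the cyclic module $(S_{\preceq a})/(S_{\prec a})$ is $R/(B_a)$ with degrees shifted by $a$, where $B_a$ is $v$-closed for some $v$.

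Let $a_1\prec\dots\prec a_s$ be the elements of $S$ that divide $\gamma$; if there are none, the group vanishes. In all degrees dividing $\gamma$ we have
\[
(S_{\prec a_1})=0,\qquad (S_{\prec a_{t+1}})=(S_{\preceq a_t}),\qquad (S_{\preceq a_s})=(S).
\]
Only these degrees matter for $\Tor$ in degree $\gamma$. So if $\Tor^R_{i-1}((S),\Bbbk)_\gamma\neq0$, the long exact sequences give $\Tor^R_{i-1}(R/(B_{a_t}),\Bbbk)_{\gamma-a_t}\neq0$ for some $t$. By induction $\deg\gamma-1=i-1$.

Finally, $\Tor_2^R(\Bbbk,\Bbbk)$ is the space of minimal relations of $R$ as a quotient of the tensor algebra on $\cL$. It is concentrated in degree two. Hence any two words in the letters with the same sum are joined by substitutions of two letters at a time. Such a substitution preserves the pair of colors, which gives the last assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{psp}}]
Part (a) follows from \eqref{simple}. For (b), put $K=\cI\setminus I$. If $K=\emptyset$, the algebra is a polynomial ring. Otherwise, for $i\in I$, the space $\bigoplus_c\g_{-\alpha_i-c}$, summed over $c\in Q^+$ with $\supp c\subseteq K$, is an integrable highest weight module over $\g(A_{K\times K})$, generated by $f_i$. By \eqref{simple} it has the same weights as its simple quotient. Sending the root $\alpha_i+c$ to the letter of color $i$ and depth $c$ identifies $\Z_{\geq0}\Delta_{I,1}$ with a monoid covered by Theorem~\ref{koszul}.
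\end{proof}

\section{Intersections of Minkowski difference formulas}\label{S3}

For $D\subseteq\cI$, let $Z_D$ be the monoid generated by the positive roots whose support meets $D$. These are the cones in the weight formulas of \cite{Kh,DK,T}; the parabolic partial sum property gives $Z_D=\Z_{\geq0}\Delta_{D,1}$. Clearly $Z_{D\cup D'}=Z_D+Z_{D'}$. By the PBW theorem, $Z_D=-\wt M(0,\cI\setminus D)$. From \eqref{sum} and Lemma~\ref{truncate} we get
\begin{equation}\label{sumJ}
\wt M(\lambda,J)+\wt M(\lambda',J')=\wt M(\lambda+\lambda',J\cap J').
\end{equation}
In particular $\wt M(\lambda,J\setminus D)=\wt M(\lambda,J)-Z_D$. The following distributive law allows us to compare two such descriptions of the same weight.

\begin{theorem}\label{distributive}
Let $X=\wt M(\lambda,J)$ and $D,D'\subseteq\cI$. Then
\[
(X-Z_D)\cap(X-Z_{D'})=X-(Z_D\cap Z_{D'}).
\]
\end{theorem}

\begin{proof}
The inclusion ``$\supseteq$'' is clear. Let $\gamma$ lie in the left side. By Lemma~\ref{truncate} we may assume that $X=P(\lambda)$ with $\lambda\in P^+$. Let $\Theta$ be the set of positive roots whose support meets both $D$ and $D'$.

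The group $W$ acts on $\operatorname{Hom}(\Z\Pi,\Z)$. Put $\varpi_i=\hgt_{\{i\}}$, and let $\Xi=\{w\varpi_i\mid w\in W,\ i\in\cI\}$. By \cite[Proposition 3.12]{Kac}, the Tits cone $\mathcal T=W\sum_i\Z_{\geq0}\varpi_i$ is closed under addition, each of its elements is negative on only finitely many positive roots, and each of its orbits has just one element that is nonnegative on $\Pi$. For $\xi\in\mathcal T$ and $\mu\in\lambda+\Z\Pi$, put
\[
n(\xi)=\#\{\beta\in\Theta\mid\xi(\beta)<0\},\qquad \phi_\mu(\xi)=\max_{\nu\in X}\xi(\nu-\mu).
\]
The function $\phi_\mu$ is subadditive, and
\begin{equation}\label{phi}
\phi_\mu\Big(w\sum_j n_j\varpi_j\Big)=\sum_jn_j\,\varpi_j(\lambda-w^{-1}\mu)\qquad(n_j\geq0).
\end{equation}

\emph{Step 1. If $\xi\in\Xi$ is negative on some positive root, then there is a positive root $\beta_\xi$ with $\xi(\beta_\xi)=-1$, whose support contains that of every positive root $\beta$ with $\xi(\beta)<0$.}

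Write $\xi=w\varpi_i$ with $w$ of minimal length. Then $w\neq1$, and $w\alpha_j>0$ for $j\neq i$. So $\beta_\xi=-w\alpha_i$ is positive, and $\xi(\beta_\xi)=-1$. Let $k\notin\supp\beta_\xi$. Then $w^{-1}\varpi_k$ is nonnegative on $\Pi$, so it equals $\varpi_k$. If $\xi(\beta)<0$, then $w^{-1}\beta<0$, and hence $\varpi_k(\beta)=\varpi_k(w^{-1}\beta)\leq0$. Thus $k\notin\supp\beta$, as required.

It follows that $\beta_\xi\in\Theta$ if $n(\xi)>0$. If $n(\xi)=0$, then either $\xi$ is nonnegative on $\Delta^+$, or $\supp\beta_\xi$ misses $D$ or $D'$. Either way $\xi$ is nonnegative on $Z_D$ or on $Z_{D'}$, so $\phi_\gamma(\xi)\geq0$.

\smallskip
\emph{Step 2. There is $z\in\Z_{\geq0}\Theta$ such that $\mu=\gamma+z$ satisfies $w\mu\leq\lambda$ for all $w\in W$.}

Call $\mu$ \emph{good} if $\phi_\mu(\xi)\geq0$ for all $\xi\in\Xi$ with $n(\xi)=0$. We have just seen that $\gamma$ is good. Taking $\xi=\varpi_i$ shows that good weights are $\leq\lambda$. So there is a maximal $z\in\Z_{\geq0}\Theta$ for which $\mu=\gamma+z$ is good. By \eqref{phi}, it suffices to show that $\phi_\mu\geq0$ on $\Xi$.

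Suppose not, and choose $\xi\in\Xi$ with $\phi_\mu(\xi)<0$ and $n(\xi)$ least. Then $n(\xi)>0$, so $\beta=\beta_\xi\in\Theta$. Since $\mu+\beta$ is not good, some $\xi'\in\Xi$ has $n(\xi')=0$ and
\[
m:=\xi'(\beta)>\phi_\mu(\xi')\geq0 .
\]
Put $\zeta=\xi'+m\xi\in\mathcal T$. Then $\zeta(\beta)=0$ and $\phi_\mu(\zeta)\leq\phi_\mu(\xi')-m<0$. Write $\zeta=w\sum n_j\varpi_j$ with all $n_j\geq0$. By \eqref{phi}, some $\xi''=w\varpi_j$ with $n_j>0$ has $\phi_\mu(\xi'')<0$.

Let $\beta'\in\Theta$ satisfy $\xi''(\beta')<0$. Then $w^{-1}\beta'<0$, and so $\zeta(\beta')<0$. Hence $\beta'\neq\beta$. As $\xi'(\beta')\geq0$, also $\xi(\beta')<0$. Therefore $n(\xi'')<n(\xi)$, a contradiction.

\smallskip
\emph{Step 3.} In infinite type $\mu$ may be degenerate, so one more argument is needed. Choose $w$ such that $c=\lambda-w\mu$ has least height. Then $w\mu$ is dominant. Let $K_1,\dots,K_s$ be the components of $\supp c$ that miss $\Sigma(\lambda)$. Each $\delta_t=c|_{K_t}$ is an antidominant root, and $\nu=w\mu+\sum_t\delta_t$ is dominant and nondegenerate. So
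\[
\gamma=w^{-1}\nu-z',\qquad\text{where } w^{-1}\nu\in X\ \text{ and }\ z'=z+\sum_tw^{-1}\delta_t .
\]
Note that $z\leq z'\leq\lambda-\gamma$. By symmetry, it remains to prove that $z'\in Z_D$.

Take $\kappa\in P^+$ that vanishes on $\alpha_i^\vee$ for $i\notin D$, and is at least $\hgt(\lambda-\gamma)$ on the other simple coroots. By Lemma~\ref{truncate}, for $0\leq x\leq\lambda-\gamma$ we have $x\in Z_D$ if and only if $\kappa-x\in P(\kappa)$. Hence $y=w(\kappa-z)\in P(\kappa)$. Also $\kappa+\gamma\in P(\kappa+\lambda)$ by \eqref{sum}, since $\gamma\in X-Z_D$.

The weight $w(\kappa+\gamma)=y+w\mu$ is thus nondegenerate, and its depth is $c(y)+c$. So every $K_t$ meets $N(y)$; otherwise $K_t$ would be a component of $\supp(c(y)+c)$ missing $\Sigma(\kappa+\lambda)$. The set $N(\cdot)$ grows with the depth. Applying Lemma~\ref{imag} $s$ times gives $y-\sum_t\delta_t\in P(\kappa)$. Therefore $\kappa-z'\in P(\kappa)$, and $z'\in Z_D$.
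\end{proof}

\section{Exchanges, weak faces and 212-closed subsets}\label{S4}

In this section $V$ is any nonzero highest weight $\g$-module, with highest weight $\lambda\in\h^*$. Put $G=J_\lambda\setminus I_V$ and $r=|G|$. We first show that quadratic relations do not suffice in general. The example uses the even-cycle relations familiar from edge rings \cite{Vi}.

\begin{example}\label{sharp}
Let $3\leq m\leq r/2$ and $\g=\mathfrak{sl}_2^{\oplus r}$. Consider the graph on $\cI$ consisting of a cycle of length $2m$ and $r-2m$ isolated vertices. Identify $M(0)$ with $\mathbb C[f_1,\dots,f_r]$. The vectors $f_if_j$, for $i\neq j$ not joined by an edge, are killed by $\mathfrak n^+$. Let $V$ be the quotient by the ideal they generate. Then $G=\cI$, and $\wt V$ consists of the $-c$, $c\in Q^+$, for which $\supp c$ is empty, a vertex or an edge.

There are exactly two multisets of $r-m$ weights with sum $-\sum_i\alpha_i$. Each consists of the isolated vertices and one of the two perfect matchings of the cycle. The matchings have no edge in common, so the two multisets are not $(m-1)$-connected.
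\end{example}

Our main theorem says that no module, over any Kac--Moody algebra, behaves worse than these.

\begin{theorem}\label{main}
Let $V$ be any highest weight module over a Kac--Moody algebra, with highest weight $\lambda$, and let $r=|J_\lambda\setminus I_V|$. Consider two $n$-element multisets in $\wt V$ with the same sum.
\begin{enumerate}
\item[(a)] If $n\geq r-2$, they are $2$-connected.
\item[(b)] For every $n$, they are $\max(2,\lfloor r/2\rfloor)$-connected.
\end{enumerate}
For each $r\geq6$, neither the bound $r-2$ in \textup{(a)} nor the bound $\lfloor r/2\rfloor$ in \textup{(b)} can be lowered.
\end{theorem}

Equivalently, the toric ideal of $\wt V$ is generated in degrees $\leq\max(2,\lfloor r/2\rfloor)$, and it agrees with the ideal generated by its quadrics in all degrees $\geq r-2$.

The proof uses the weight formula of Khare and Teja \cite[Theorem A]{KT}. A \emph{hole} of $V$ is a set $H\subseteq J_\lambda$ of pairwise nonadjacent nodes such that $\prod_{i\in H}f_i^{\pr{\lambda}{\alpha_i}+1}$ kills $V_\lambda$. Their theorem states that $\wt V$ is the union of the sets $\wt M(\lambda,J)$, over all $J\subseteq J_\lambda$ that meet every hole.

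Let $\mathcal K$ be the family of subsets of $J_\lambda$ that contain no hole. It is closed under taking subsets. Its members lie in $G$, because $\{i\}$ is a hole for $i\in I_V$. By \eqref{sumJ}, the formula reads
\begin{equation}\label{KT}
\wt V=\bigcup_{F\in\mathcal K}X_F,\qquad\text{where } X_F=\wt M(\lambda,J_\lambda\setminus F)=X_\emptyset-Z_F .
\end{equation}
For $E\subseteq G$, let $X[E]$ be the union of the $X_F$ with $F\in\mathcal K$ and $F\subseteq E$. All exchanges below take place in $\wt V=X[G]$.

\begin{lemma}\label{common}
Let $E\subseteq G$, $n\geq2$ and $2n>|E|$. Consider two $n$-element multisets in $X[E]$ with the same sum $\gamma$. Either they are $2$-connected, or they are $2$-connected, respectively, to multisets
\[
\{\mu,\mu_2,\dots,\mu_n\}\quad\text{and}\quad\{\mu,\mu'_2,\dots,\mu'_n\}
\]
in which all $\mu_t$ and $\mu'_t$ lie in $X[E']$, for one proper subset $E'\subsetneq E$.
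\end{lemma}

\begin{proof}
For a tuple $\mathbf F=(F_1,\dots,F_n)$ of members of $\mathcal K$ contained in $E$, let $T(\mathbf F)$ be the set of multisets $\{\mu_1,\dots,\mu_n\}$ with $\mu_t\in X_{F_t}$ and sum $\gamma$. By Theorem~\ref{koszul}, any two elements of $T(\mathbf F)$ are $2$-connected. By \eqref{sumJ}, whether $T(\mathbf F)$ is nonempty depends only on $\bigcup_tF_t$.

Suppose that $T(\mathbf F)\neq\emptyset$. We may reorder $\mathbf F$, enlarge one of its members, or shrink its members without changing their union. Each operation replaces $T(\mathbf F)$ by a nonempty set that contains it or is contained in it. So each preserves the class of $T(\mathbf F)$ under $2$-exchanges.

Let the two given multisets lie in $T(\mathbf F)$ and $T(\mathbf F')$. By shrinking, we may assume that each of the two tuples consists of disjoint sets. If all members of one tuple are empty, then one of $T(\mathbf F)$ and $T(\mathbf F')$ contains the other, and we are done. So assume that both tuples have a nonempty member.

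We claim that some member of one tuple is contained in a nonempty member of the other. Otherwise no member is empty, and the singletons of each tuple lie outside the union of the other. Let $s$ and $s'$ be the numbers of singletons in $\mathbf F$ and $\mathbf F'$. Then
\[
|E|\geq(2n-s)+s'\qquad\text{and}\qquad|E|\geq(2n-s')+s .
\]
Adding these contradicts $2n>|E|$.

By reordering and enlarging, we may thus assume that $F_1=F'_1=C\neq\emptyset$. By shrinking, we may assume that all other members lie in $E'=E\setminus C$. Put $D=\bigcup_{t\geq2}F_t$ and $D'=\bigcup_{t\geq2}F'_t$. Let $X'$ be the sum of $n-1$ copies of $X_\emptyset$. Then $X=X_C+X'$ is the weight set of a parabolic Verma module, and $\gamma\in(X-Z_D)\cap(X-Z_{D'})$. By Theorem~\ref{distributive}, there is $\mu\in X_C$ with
\[
\gamma-\mu\in X'-(Z_D\cap Z_{D'})\subseteq\Big(\sum_{t\geq2}X_{F_t}\Big)\cap\Big(\sum_{t\geq2}X_{F'_t}\Big).
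\]
This yields the required elements of $T(\mathbf F)$ and $T(\mathbf F')$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
(a) We show by induction on $n$ that, whenever $n\geq|E|-2$, any two $n$-element multisets in $X[E]$ with the same sum are $2$-connected. This is trivial for $n\leq2$. For $n\geq3$ we have $2n>n+2\geq|E|$, so Lemma~\ref{common} applies. In its second case, remove the common weight $\mu$. Since $n-1\geq|E'|-2$, the remaining multisets are $2$-connected by induction. Now take $E=G$.

(b) Put $d=\max(2,\lfloor r/2\rfloor)$. For $n\leq d$ a single $d$-exchange suffices. For $n>d$ we have $2n>r$. Apply Lemma~\ref{common} with $E=G$, remove the common weight if necessary, and induct on $n$.

For optimality, take $m=3$ in Example~\ref{sharp} for (a), and $m=\lfloor r/2\rfloor$ for (b).
\end{proof}

We finish by deriving the equivalence of weak faces and 212-closed subsets, which has not been used above.

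\begin{corollary}[Teja \cite{T,TWeak}]\label{faces}
For every nonzero subgroup $\mathbb A\subseteq\mathbb R$, the 212-closed subsets of $\wt V$ are exactly its weak-$\mathbb A$-faces.
\end{corollary}

\begin{proof}
Weak-$\mathbb A$-faces are clearly 212-closed. Let $Y$ be 212-closed. Suppose that $\sum s_iy_i=\sum t_jx_j$ and $\sum s_i=\sum t_j$, with $y_i\in Y$, $x_j\in\wt V$ and positive real coefficients. Since $\wt V\subseteq\lambda+\Z\Pi$, this is a homogeneous linear system in the $s_i,t_j$ that is defined over $\mathbb Q$. So it also has a solution in positive integers, and after scaling we may assume that $\sum s_i\geq r-2$. By Theorem~\ref{main}(a), a multiset in $Y$ is $2$-connected to one that contains every $x_j$. A $2$-exchange takes multisets in $Y$ to multisets in $Y$. Hence all $x_j$ lie in $Y$.
\end{proof}

\end{document}
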